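\documentclass[12pt]{article}
\title{Inflexible list coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{problem}{Problem}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\begin{document}

\maketitle

\begin{abstract}
  A $d$-degenerate graph can be colored from any lists of size $d+1$.
  Dvo\v{r}\'ak, Norin and Postle asked whether this can be done while
  granting a fixed fraction of any given set of color requests. We show
  that the answer is negative for every $d\ge2$, even for bipartite graphs
  of bounded degree. For even $d$ we give examples with linearly many
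  requests, no two of which can be granted together.

  When $d+1$ is a prime power, we show that the fraction which can be
  guaranteed decays exponentially, and no faster, in the number of rounds
  needed to peel the graph. Some open questions are included.
\end{abstract}

\section{Introduction}

The oldest way to color a sparse graph is to delete vertices of low degree
until nothing is left, and then return them in reverse order. If each
vertex has at most $d$ neighbors when it returns, then $d+1$ colors
suffice, even if every vertex has its own list of $d+1$ permitted colors.
How much freedom does this procedure leave? A vertex has a choice unless its
neighbors show $d$ different colors from its list, and one might hope to
arrange for choices to be common. In particular, if some vertices have a
favorite color, can a positive proportion of them be satisfied?

Questions of this kind were introduced by Dvo\v{r}\'ak, Norin and Postle
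\cite{DNP}. The answer is positive if the lists have one additional color
\cite{DNP,KMMP}. Without it, positive answers are known for special
classes: triangle-free planar graphs and planar graphs of girth six
\cite{DMMP1,DMMP2}; graphs of treewidth two and connected non-regular graphs
of maximum degree $d+1$ \cite{BMS}; graphs of maximum average degree less
than three \cite{BB}. A single request can be granted if $d+1$ is prime
\cite{DNP} or if the graph is bipartite \cite{KMMP}. The closest negative
results are those of Cambie, Cames van Batenburg, Davies and Kang
\cite{CCDK1,CCDK2}, who showed that there need not be $d+1$ disjoint list
colorings, or a random list coloring with exactly uniform marginals.

Here are the precise definitions. Graphs are finite and simple. Fix $d$, put
$G_0=G$, and obtain $G_{i+1}$ from $G_i$ by deleting simultaneously all
vertices of degree at most $d$ in $G_i$. The graph $G$ is
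\emph{$d$-degenerate} if some $G_t$ is empty, and the least such $t$ is its
\emph{peeling time}. Equivalently, $G$ is $d$-degenerate if it can be built
one vertex at a time, each joined to at most $d$ older vertices.

Given a list $L(v)$ of colors for each vertex, an \emph{$L$-coloring} is a
proper coloring $\ph$ with $\ph(v)\in L(v)$ for all $v$. A \emph{request} is
a pair $(v,c)$ with $c\in L(v)$, and $\ph$ \emph{grants} it if $\ph(v)=c$.
The pair $(G,L)$ is \emph{$\eps$-flexible} if for every set of requests at
distinct vertices, some $L$-coloring grants at least an $\eps$ fraction of
them. \emph{Weighted} $\eps$-flexibility is the stronger property in which
all requests carry arbitrary non-negative weights and an $\eps$ fraction of
the total weight must be granted.

\begin{problem}[\cite{DNP}]
  Is there, for each $d$, an $\eps>0$ such that every $d$-degenerate graph
  with lists of size $d+1$ is weighted $\eps$-flexible, or at least
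  $\eps$-flexible?
\end{problem}

For $d=1$ one can take $\eps=1/2$. To the best of our knowledge, which may
not include very recent work, the problem was open for every $d\ge2$. We
answer both forms of it negatively for all such $d$. In fact the coloring
may be nearly unique.

\begin{theorem}\label{thm:main}
  For every $d\ge2$ there are $\delta>0$ and $\Delta<\infty$ with the
  following property. For infinitely many $n$ there is a bipartite
  $d$-degenerate graph with $n$ vertices and maximum degree at most
  $\Delta$, together with lists $L$ of size $d+1$ and an $L$-coloring
  $\tau$, such that every $L$-coloring differs from $\tau$ on at most
  $n^{1-\delta}$ vertices.
\end{theorem}

If each vertex $v$ requests a color other than $\tau(v)$, then at most a
fraction $n^{-\delta}$ of the requests can be granted. For even $d$ a
different construction does better still.

\begin{theorem}\label{thm:even}
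  Let $d\ge2$ be even and $N\ge1$. There is a $d$-degenerate graph with at
  most $5d^2N$ vertices, lists $L$ of size $d+1$, and $N$ requests at
  distinct vertices, such that no $L$-coloring grants two of them. For
  $d=2$ the graph is planar, has maximum degree at most $8$ and has
  treewidth at most $3$.
\end{theorem}

Treewidth $3$ cannot be lowered to $2$, by \cite{BMS}. In the positive
direction, we show that inflexibility requires a long peeling time.

\begin{theorem}\label{thm:rounds}
  Suppose $d+1$ is a prime power, $G$ is $d$-degenerate with peeling time
  $t$, and all lists have size $d+1$. Then there is a random $L$-coloring
  which grants each request with probability at least $2^{-d(d+1)t}$.
\end{theorem}

In particular a single request can always be granted for these $d$, so
Theorem~\ref{thm:even} is best possible when $d+1$ is an odd prime power.
Let $\eps_d(t)$ be the largest $\eps$ such that all $d$-degenerate graphs of
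peeling time at most $t$, with lists of size $d+1$, are $\eps$-flexible.

\begin{cor}\label{cor:rate}
  If $d\ge2$ and $d+1$ is a prime power, then $\eps_d(t)=e^{-\Theta(t)}$ as
  $t\to\infty$, with constants depending on $d$.
\end{cor}

Section~\ref{sec:outline} describes the construction behind
Theorem~\ref{thm:main} and states the two propositions on which it rests.
Section~\ref{sec:gen} proves Theorems~\ref{thm:even} and~\ref{thm:rounds}
and lists some questions. Theorem~\ref{thm:main} and
Corollary~\ref{cor:rate} are proved in Section~\ref{sec:proof}.

\section{Proof outline}\label{sec:outline}

We first recall the way Angel, Benjamini, Gurel-Gurevich, Meyerovitch
and Peled \cite{ABGMP} color the Poisson-Voronoi map. They run Kempe's
deletion procedure in parallel rounds, order the vertices by the round in
which they disappear, and give each vertex a color missed by its
predecessors. Control of the number of rounds then gives control of the
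coloring. For
Theorem~\ref{thm:rounds} we follow this scheme, choosing the missed color at random.
For Theorem~\ref{thm:main} we build a graph in layers so that, for more and more
of the new vertices, only one color is missed.

Every vertex $v$ we create has a \emph{target} $\tau(v)\in L(v)$. A
\emph{base} is a set $T$ of $d$ vertices with distinct targets. An
$L$-coloring $\ph$ \emph{locks} $T$ if
\[
  \{\ph(v):v\in T\}=\{\tau(v):v\in T\}.
\]
A new vertex joined to $T$, whose list consists of these $d$ targets and one
further color, has no choice when $T$ is locked. The point is that $T$ can
be locked even though none of its vertices has its target color, since the
targets may be permuted. Permuted colors on a neighborhood are also the
familiar obstruction to packing list colorings; see \cite{CCDK1}.

Over any base we shall build a \emph{block}, consisting of two further
layers of vertices. It contains a number $a=a(d)$ of new bases, called its
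\emph{outputs}, and has the following two properties.

\begin{prop}\label{prop:persist}
  If an $L$-coloring locks a base, then it gives every vertex of the block
  over that base its target color. In particular it locks all the outputs.
\end{prop}

\begin{prop}\label{prop:appear}
  Every $L$-coloring locks at least one output of every block.
\end{prop}

Now build a block over each output, and repeat. After $j$ steps there are
$a^j$ bases. A locked base has no unlocked outputs, and an unlocked base has
at most $a-1$. Hence at most $(a-1)^j$ of these bases are unlocked, however
the coloring was chosen, and nearly all vertices have their target colors.

Proposition~\ref{prop:persist} is immediate from the construction. For
Proposition~\ref{prop:appear} we record which colors replace which targets.
Almost every replacement must occur somewhere in the block. Peeling the
sparse graph of missing replacements then produces $d$ colors that are
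permuted cyclically.

\section{Generalizations, Extensions and Questions}\label{sec:gen}

The two proofs in this section are independent of each other and of
Section~\ref{sec:proof}.

\subsection{Pairwise incompatible requests}

For even $d$, any request can be split into two incompatible ones.

\begin{lemma}\label{L:split}
  Let $d\ge2$ be even, and let $(x,o)$ be a request with $|L(x)|=d+1$. One
  can add at most $5d^2$ vertices with lists of size $d+1$, each joined to
  at most $d$ vertices among $x$ and those added before it, so that two of
  the new vertices carry requests $(y_1,c)$ and $(y_2,c)$ satisfying:
  \begin{enumerate}
  \item an $L$-coloring which grants either of them also grants $(x,o)$;
  \item no $L$-coloring grants both.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Write $L(x)=I\cup J\cup\{o\}$ with $|I|=|J|=d/2$. Let $E$ be a set of
  $d/2$ colors disjoint from $L(x)$, and put $M=I\cup E\cup\{o\}$. Add, in
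  this order:
  \begin{itemize}
  \item a clique $K$ of size $d$, joined to $x$, with lists $L(x)$;
  \item a vertex $x'$, joined to $K$, with list $E\cup J\cup\{o\}$;
  \item a clique $Q$ of size $d-1$, joined to $x$ and $x'$, with lists $M$;
  \item a vertex $r_1$ joined to $Q\cup\{x\}$ and a vertex $r_2$ joined to
    $Q\cup\{x'\}$, both with list $M$.
  \end{itemize}
  We claim that every $L$-coloring $\ph$ satisfies
  \begin{align}
    \ph(x)\in I &\quad\Longrightarrow\quad
      \ph(r_1)\in E \ \text{ and }\ \ph(r_2)\in I, \label{eq:and}\\
    \ph(x)=o &\quad\Longrightarrow\quad
      \ph(r_1)\in E \ \text{ or }\ \ph(r_2)\in I. \label{eq:or}
  \end{align}
  Indeed, $K$ uses all of $L(x)\setminus\{\ph(x)\}$, so
  $\ph(x')\in E\cup\{\ph(x)\}$. Suppose $\ph(x)\in I\cup\{o\}$. If
  $\ph(x')\in E$, which is necessarily the case when $\ph(x)\in I$, then
  $x$ and $x'$ have distinct colors in $M$ and $Q$ uses the other $d-1$.
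  Thus $\ph(r_1)=\ph(x')$ and $\ph(r_2)=\ph(x)$. This gives \eqref{eq:and},
  and gives \eqref{eq:or} unless $\ph(x)=\ph(x')=o$. In that case exactly
  one color of $I\cup E$ is missing from $Q$, and both $r_1$ and $r_2$
  receive it. So \eqref{eq:or} holds again.

  Next take a set $C$ of $d$ new colors and another new color $c$. A
  \emph{relay} for a request $(v,b)$ consists of a clique of size $d$ with
  lists $C\cup\{b\}$, joined to $v$, and a \emph{tip} with list
  $C\cup\{c\}$, joined to the clique. If $v$ has color $b$, then the clique
  uses all of $C$ and the tip has color $c$. Add relays for
  \[
    (x,b),\ b\in J;\qquad (r_1,b),\ b\in E;\qquad (r_2,b),\ b\in I.
  \]
  Finally, join a new vertex $y_1$ to the $d$ tips of the first and second
  kinds, and a new vertex $y_2$ to the $d$ tips of the first and third
  kinds. Both get the list $C\cup\{c\}$.

  If $\ph(y_1)=c$ then $\ph(x)\notin J$ and $\ph(r_1)\notin E$. If
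  $\ph(y_2)=c$ then $\ph(x)\notin J$ and $\ph(r_2)\notin I$. In either case
  \eqref{eq:and} gives $\ph(x)=o$, and by \eqref{eq:or} the two cases cannot
  occur together. Each new vertex has at most $d$ older neighbors, and the
  number of new vertices is $2d+4+\frac32d(d+1)\le 5d^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
  Start with one vertex carrying one request. Apply Lemma~\ref{L:split}
  $N-1$ times, each time replacing one of the current requests by the two
  new ones. The requests remain pairwise incompatible and the graph remains
  $d$-degenerate.

  Let $d=2$. The pieces supplied by the lemma are glued at cut vertices, so
  planarity and treewidth can be checked on one piece. Write $Q=\{z\}$ and
  let $w$ be the tip of the relay at $x$. The set $K\cup\{x,x'\}$ induces a
  $K_4$ minus an edge, as does each relay together with its starting
  vertex. Replace each of these by the missing edge, and then replace the
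  resulting paths from $r_i$ to $w$ through $y_i$ by single edges. What
  remains has vertices $x,x',z,r_1,r_2,w$, and the pairs $xr_2$, $x'r_1$,
  $zw$ are non-adjacent. It is therefore a subgraph of the octahedron, and
  is planar. It has a tree decomposition with central bag $\{x,z,r_1,r_2\}$
  and two further bags $\{x',x,z,r_2\}$ and $\{w,x,r_1,r_2\}$. Undoing the
  replacements preserves planarity and treewidth at most $3$.

  Within a piece, $x$ has degree $6$, each $y_i$ has degree $2$, and all
  other vertices have degree at most $4$. Hence the maximum degree is at
  most $8$.
\end{proof}

\subsection{Graphs which peel quickly}

We prove Theorem~\ref{thm:rounds} by attaching a polynomial to the request
and carrying it through the rounds. The idea of computing modulo a prime
comes from the single request theorem of \cite{DNP}, which uses Alon's
Combinatorial Nullstellensatz \cite{Alon}. We also need the following
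standard estimate, a weak form of a bound of Alon and F\"uredi \cite{AF}.

\begin{lemma}\label{L:grid}
  Let $O_1,\dots,O_m$ be finite non-empty subsets of a field. If a
  polynomial $f$ of degree at most $D$ does not vanish identically on
  $O_1\times\dots\times O_m$, then it is non-zero at a uniform point of this
  product with probability at least $2^{-D}$.
\end{lemma}

\begin{proof}
  Use induction on $m$, the case $m=0$ being trivial. Reducing modulo
  $\prod_{o\in O_1}(z_1-o)$ does not raise the degree, so we may write
  $f=\sum_{i<|O_1|}z_1^i\,g_i(z_2,\dots,z_m)$ with $\deg g_i\le D-i$. Take
  the largest $i$ for which $g_i$ does not vanish identically on
  $O_2\times\dots\times O_m$. Then $g_i\ne0$ with probability at least
  $2^{i-D}$. Given such values of $z_2,\dots,z_m$, at most $i$ values of
  $z_1$ are roots of $f$, and $1-i/|O_1|\ge 1/(i+1)\ge2^{-i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rounds}]
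  The vertices deleted in one round induce a graph of maximum degree at most
  $d$, so they can be split into at most $d+1$ independent sets. List all
  these sets as $V_1,\dots,V_m$, beginning with those of the last round and
  ending with those of the first. Then $m\le(d+1)t$, and each vertex has at
  most $d$ neighbors in earlier sets. Call these its \emph{parents}. Color
  $V_1,\dots,V_m$ in turn, giving each vertex $u$, independently, a uniform
  element of the set $O_u$ of colors in $L(u)$ missed by its parents. Let
  $\ph$ be the resulting $L$-coloring.

  Let $d+1$ be a power of the prime $p$, and identify the colors with
  distinct elements of an infinite field $\F$ of characteristic $p$.
  Introduce a variable $x_u$ for each vertex, and one more variable $s$. For
  a polynomial of degree at most $d$ in these variables, define its
  \emph{weight} to be the sum of the coefficients of its monomials of degree
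  exactly $d$.

  For a vertex $u$, let $y_1,\dots,y_d$ be the variables of its parents,
  padded with copies of $s$ if there are fewer than $d$. Define
  \[
    \Lambda_u f=\sum_{b\in L(u)}
    \frac{\prod_{i=1}^d(b-y_i)}{\prod_{b'\in L(u)\setminus\{b\}}(b-b')}
    \; f\big|_{x_u=b}.
  \]
  We claim that if $\deg f\le d$, then $\deg\Lambda_u f\le d$ and
  $\Lambda_u f$ has the same weight as $f$. To see this, put
  $\sigma_j=\sum_{b\in L(u)} b^j/\prod_{b'\ne b}(b-b')$. By Lagrange
  interpolation, $\sigma_j=0$ for $0\le j<d$ and $\sigma_d=1$. With $e_i$
  denoting the elementary symmetric polynomials, it follows that for
  $0\le k\le d$,
  \[
    \Lambda_u (x_u^k)=\sum_{i=0}^d(-1)^i e_i(y)\,\sigma_{k+d-i}
    =(-1)^k e_k(y)+\text{terms of degree less than $k$}.
  \]
  The coefficients of $(-1)^ke_k(y)$ add up to $(-1)^k\binom dk$. This
  equals $1$ in $\F$, because $(1-X)^{d+1}=1-X^{d+1}$ and so
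  $(1-X)^d=1+X+\dots+X^d$. Since $\Lambda_u$ is linear over the polynomials
  not involving $x_u$, the claim follows.

  Fix a request $(v,c)$ and let
  \[
    f_m=\prod_{b\in L(v)\setminus\{c\}}(x_v-b).
  \]
  Obtain $f_{i-1}$ from $f_i$ by applying $\Lambda_u$ for all $u\in V_i$.
  Each $f_i$ has degree at most $d$ and weight $1$, and involves only $s$
  and the variables of $V_1\cup\dots\cup V_i$. In particular $f_0$ is a
  non-zero polynomial in $s$. From now on, give $s$ a fixed value in $\F$
  for which $f_0\neq0$.

  Condition on the colors of $V_1,\dots,V_{i-1}$, and suppose that
  $f_{i-1}(\ph)\ne0$. In the definition of $\Lambda_u$, the term of $b$
  vanishes if a parent of $u$ has color $b$. Hence $f_{i-1}(\ph)$ is a
  linear combination of the values which $f_i$ takes as the variables of
  $V_i$ range over $\prod_{u\in V_i}O_u$. One of these values is non-zero,
  so by Lemma~\ref{L:grid} the conditional probability that $f_i(\ph)\ne0$
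  is at least $2^{-d}$. Therefore
  \[
    \P\big(\ph(v)=c\big)=\P\big(f_m(\ph)\ne0\big)\ge2^{-dm}\ge2^{-d(d+1)t}.
    \qedhere
  \]
\end{proof}

\subsection{Remarks and open questions}

\paragraph{Odd degeneracy.}
Lemma~\ref{L:split} divides $d$ colors into two equal halves. For odd
$d\ge3$ we have only the polynomial bound of Theorem~\ref{thm:main}. Can
there be arbitrarily many pairwise incompatible requests when $d=3$?

\paragraph{Six colors.}
The first list size not covered by Theorem~\ref{thm:rounds} is $6$. Can a
single request always be granted in a $5$-degenerate graph with lists of
size $6$? Our proof needs $(-1)^k\binom dk\equiv1 \pmod p$ for all $k\le d$,
which holds only when $d+1$ is a power of $p$.

\paragraph{Average degree.}
Planar graphs owe their degeneracy to Euler's formula, which bounds the
average degree of every subgraph. The graphs of Theorem~\ref{thm:main} have
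average degree close to $2d$. Do lists of size $d+1$ give flexibility when
every subgraph has average degree less than $d+1$? For $d=2$ they do
\cite{BB}.

\section{Proof of the main result}\label{sec:proof}

Section~\ref{sec:blocks} defines the blocks and checks
Proposition~\ref{prop:persist}. Section~\ref{sec:appear} proves
Proposition~\ref{prop:appear}, and Section~\ref{sec:assembly} puts the
blocks together.

\textbf{Notation:} We fix $d\ge2$ and put $q=2d^2$. For a base $T$ we write
$\tau(T)$ for its set of $d$ targets. A vertex $v$ is \emph{on target} in a
coloring $\ph$ if $\ph(v)=\tau(v)$.

\subsection{Locks persist --- Proposition~\ref{prop:persist}}
\label{sec:blocks}

Given a base $T$ and a color $b\notin\tau(T)$, a \emph{$b$-child} of $T$ is
a new vertex joined to all of $T$, with list $\tau(T)\cup\{b\}$ and target
$b$.

\begin{defn}
  To build the \emph{block} over a base $T$, choose a set $P$ of $q$ colors
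  disjoint from $\tau(T)$ and add two layers of vertices.
  \begin{enumerate}
  \item The first layer has a $b$-child $u_b$ of $T$ for each $b\in P$.
  \item The second layer has a $b$-child $w_{D,b}$ of the base
    $\{u_c:c\in D\}$, for each $b\in P$ and each
    $D\subset P\setminus\{b\}$ with $|D|=d$.
  \end{enumerate}
  The \emph{outputs} of the block are all the bases contained in its second
  layer.
\end{defn}

The base $T$ is not counted as part of the block. The number of vertices of
a block and the number of its outputs are, respectively,
\[
  g=q+q\binom{q-1}{d}
  \qquad\text{and}\qquad
  a=\binom qd\binom{q-1}{d}^{d}.
\]
Note that $g\ge d$ and $a\ge3$.

\begin{proof}[Proof of Proposition~\ref{prop:persist}]
  A child of a locked base is on target, since all other colors of its list
  appear on its neighbors. So if $T$ is locked, the first layer is on
  target. Then every base $\{u_c:c\in D\}$ is locked, and the second layer
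  is on target too.
\end{proof}

\subsection{Locks appear --- Proposition~\ref{prop:appear}}
\label{sec:appear}

\begin{proof}[Proof of Proposition~\ref{prop:appear}]
  Fix a block and an $L$-coloring $\ph$. For $b,c\in P$, write $b\to c$ if
  some vertex of the second layer has target $b$ and color $c$. It suffices
  to find distinct $b_1,\dots,b_d\in P$ and a permutation $\pi$ of
  $\{1,\dots,d\}$ with $b_i\to b_{\pi(i)}$ for all $i$. Indeed, vertices
  witnessing these $d$ relations have distinct targets, and form a locked
  output.

  If $b\to b$ for at least $d$ colors $b$, take $\pi$ to be the identity.
  Otherwise the set $P'=\{b\in P: b\not\to b\}$ satisfies
  \[
    |P'|\ge q-d+1>d(2d-1).
  \]
  For each $b\in P'$ there are at most $d-1$ colors $c\in P\setminus\{b\}$
  with $b\not\to c$. For if $D$ were a set of $d$ such colors, then
  $w_{D,b}$ could have no color from its list $D\cup\{b\}$.

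  Let $H$ be the graph on $P'$ in which distinct $b,c$ are adjacent if
  $b\not\to c$ or $c\not\to b$. By the last paragraph, any $k$ vertices of
  $H$ span at most $(d-1)k$ edges. Every non-empty subgraph of $H$ thus has
  a vertex of degree at most $2d-2$. Deleting such vertices and returning
  them in reverse order gives a proper coloring of $H$ with $2d-1$ colors.
  One of its classes contains $d$ distinct elements $b_1,\dots,b_d$, and
  these satisfy $b_i\to b_j$ whenever $i\ne j$. Since $d\ge2$, the cyclic
  shift of $\{1,\dots,d\}$ has no fixed point, and we take it as $\pi$.
\end{proof}

\subsection{A nearly unique coloring}\label{sec:assembly}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Fix $h\ge1$. Begin with a base of $d$ isolated vertices, each having a
  list of size $d+1$ which contains its target. Generation $0$ consists of
  one block over this base. For $1\le j<h$, generation $j$ consists of one
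  new block over each output of each block in generation $j-1$. Generation
  $j$ has $a^j$ blocks, so the resulting graph $G$ has
  \[
    n=d+g\sum_{j<h}a^j\ \ge\ g\,a^{h-1}
  \]
  vertices.

  The initial base and the two layers of each generation divide the vertices
  into $2h+1$ independent sets, with edges only between consecutive sets.
  Hence $G$ is bipartite. Each vertex has at most $d$ neighbors in the
  preceding set, so $G$ is $d$-degenerate with peeling time at most $2h+1$.
  A vertex of a first layer has at most $g$ neighbors in the following set.
  Any other vertex has at most $aq$, since it lies in at most $a$ of the
  bases over which blocks were built. We may therefore take
  $\Delta=d+g+aq$. All lists have size $d+1$. The targets form an
  $L$-coloring $\tau$, because the target of a child differs from the
  targets of its base.

  Let $\ph$ be any $L$-coloring, and let $U_j$ be the number of blocks in
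  generation $j$ whose base is not locked by $\ph$. Then $U_0\le1$, and
  Propositions~\ref{prop:persist} and~\ref{prop:appear} give
  $U_{j+1}\le(a-1)U_j$. By Proposition~\ref{prop:persist}, a vertex which is
  not on target lies in one of these blocks or in the initial base.
  Consequently
  \begin{equation}\label{eq:count}
    \big|\{v:\ph(v)\ne\tau(v)\}\big|
    \ \le\ d+g\sum_{j<h}(a-1)^j\ \le\ 3g\,(a-1)^{h-1}.
  \end{equation}
  The right side is at most $3g\,n^{\theta}$, where
  $\theta=\log(a-1)/\log a<1$. With $\delta=(1-\theta)/2$, this is at most
  $n^{1-\delta}$ for all large $h$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
  Theorem~\ref{thm:rounds} and linearity of expectation give
  $\eps_d(t)\ge2^{-d(d+1)t}$. In the graph just constructed, let each vertex
  request a color other than its target. By \eqref{eq:count} and the bound
  $n\ge g\,a^{h-1}$,
  \[
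    \eps_d(2h+1)\le 3\,(1-1/a)^{h-1}.
  \]
  Since $\eps_d$ is non-increasing, the corollary follows.
\end{proof}

\end{document}
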